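\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Feigenbaum universality and its failure in generalized fractional maps of the orders $0<\alpha<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelman, Helman, and Smidtaite derived equations for the asymptotic bifurcation points $K_n$ of generalized fractional maps and conjectured, from numerical solutions, that these points accumulate at the Feigenbaum rate $\delta=4.669\ldots$. We prove the conjecture for the logistic map with any completely monotone kernel $U$ for which $U(2)/U(1)$ is close enough to one. The map has a unique infinite cascade of period doublings, and $K_\infty-K_n=C\delta^{-n}(1+O(\theta^n))$ with $\theta<1$. This covers the fractional and the fractional difference logistic maps for all orders in an interval $\alpha_0<\alpha<1$, and shifted power-law kernels of every order $0<\alpha<1$. The proof renormalizes an infinite-dimensional H\'enon-like map whose memory variables are not uniformly contracted. We also show that the conjecture is false in the full class of generalized fractional maps. Arbitrarily close to each power-law kernel there is an asymptotically equivalent kernel for which the sequence of doublings either stops or has unbounded ratios.
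\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:1}

Fractional maps \cite{TZ,E13} and fractional difference maps \cite{E14} are nonlinear Volterra difference equations in which the weight of a past state decays as a power of its age. Both belong to the class of generalized fractional maps \cite{E21,EH1}, whose kernels have a divergent sum and a finite total variation. The role of periodic orbits in these maps is played by asymptotic cycles. The equations for such cycles were obtained in \cite{E21}, where the question of a fractional analogue of the Feigenbaum constant was also raised.

Edelman and Helman \cite{EH2} conjectured that for fractional difference maps this constant is the regular one, $\delta=4.669\ldots$. Edelman, Helman, and Smidtaite \cite{EHS} found a determinant condition for the bifurcation points, tabulated up to twelve of them for $\alpha=0.5$, and extended the conjecture to generalized fractional maps. Closed forms for the coefficients of the equations appeared in \cite{E25a}, and the subject is reviewed in \cite{E25b}. The evidence for the conjecture in these papers is numerical. We know of no earlier proof, for any order $0<\alpha<1$, that the cascade is infinite or that it has a scaling constant.

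For maps without memory, Feigenbaum's theory \cite{Fei} was made rigorous by Lanford \cite{Lan}, Eckmann and Wittwer \cite{EW}, and Lyubich \cite{Lyu}. Collet, Eckmann, and Koch \cite{CEK} extended it to strongly dissipative maps in finite dimension. The renormalization of H\'enon-like maps was developed by de~Carvalho, Lyubich, and Martens \cite{CLM} and carried to any finite dimension by Nam \cite{Nam}. These results do not apply to fractional maps, even when the memory is weak. They need strong contraction in the additional directions, whereas a power-law memory has decay rates that accumulate at zero.

In this paper we prove the conjecture for completely monotone kernels that decrease slowly enough at the first step (Theorem~\ref{th:main}). The fractional and fractional difference logistic maps with $\alpha$ near one are of this kind (Corollary~\ref{cor}). The reason for universality is a competition between two rates. One doubling amplifies the response of the map to its memory by a factor below $6.3$, while the time averages stored in the memory lose their dependence on the current state by a factor of at most $0.156$. The product is less than one. We then show that a condition on the kernel is necessary, because the conjecture fails for some kernels asymptotic to $n^{\alpha-1}$ (Theorem~\ref{th:neg}).

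Two devices are borrowed. The use of an inverse branch in the change of coordinates is adapted from \cite{CLM}, and the action of renormalization on whole families follows \cite{EW}. Our threshold for $\alpha$ is not explicit, so we do not settle the tabulated case $\alpha=0.5$.

\section{Preliminaries}
\label{sec:2}

The generalized fractional logistic map is
\begin{equation}
x_n=x_0-\sum_{k=0}^{n-1}G^0(x_k)U(n-k),\qquad G^0(x)=\gamma\,[x-Kx(1-x)],
\label{map}
\end{equation}
where $\gamma=h^\alpha/\Gamma(\alpha)>0$, $h$ is the time step, and $U(0)=0$. We denote by $\mathcal K$ the set of real kernels with
\[
U(n)\to0,\qquad \|U\|:=\sum_{k\ge1}|U(k)-U(k-1)|<\infty,\qquad \sum_{k\ge1}U(k)=+\infty .
\]
It is contained in the class $\mathbb D^0(\mathbb N_1)$ of \cite{EH1,EHS}. The fractional map has $U(n)=n^{\alpha-1}$, and the fractional difference map has $U(n)=\Gamma(n+\alpha-1)/\Gamma(n)$.

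An (asymptotic) $l$-cycle is an $l$-periodic sequence satisfying \cite{E21}
\begin{equation}
x_{m+1}-x_m=\sum_{j=0}^{l-1}S_{j+1,l}\,G^0(x_{m-j}),\qquad \sum_{m=1}^{l}G^0(x_m)=0 .
\label{cyc}
\end{equation}
Here $S_{j+1,l}=\sum_{k\ge0}[U(lk+j)-U(lk+j+1)]$ for $0\le j<l$, continued periodically in $j$. The condition of \cite{EHS} for the doubling of an $N$-cycle is $\det A=0$, where
\begin{equation}
A_{ij}=\delta_{ij}+d_j\sum_{m=i}^{i+N-1}S_{m-j+1,2N},\qquad d_j=\frac{dG^0}{dx}(x_j),\qquad 1\le i,j\le N .
\label{A}
\end{equation}

We will use these equations in Fourier form. Put
\[
W(z)=\sum_{k\ge1}[U(k)-U(k-1)]z^k,\qquad \hat U(z)=\frac{W(z)}{1-z}\quad(|z|\le1,\ z\ne1).
\]
Write $x_m=\sum_{z^l=1}\hat x(z)z^{-m}$, and expand $G^0(x_m)$ in the same way. Since $\sum_jS_{j+1,l}z^j=-W(z)/z$ when $z^l=1$, Eq.~\eqref{cyc} becomes
\begin{equation}
\hat x(z)=-\hat U(z)\hat G^0(z)\quad(z^l=1,\ z\ne1),\qquad \hat G^0(1)=0 .
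\label{four}
\end{equation}
Now linearize Eq.~\eqref{cyc} with $l=2N$ on antiperiodic perturbations, $\xi_{m+N}=-\xi_m$, and sum over $N$ consecutive values of $m$. Using $\sum_jS_{j,2N}=0$, we see that $A$ is the matrix of the operator
\begin{equation}
A=I+\hat U\mathcal D
\label{Aop}
\end{equation}
on antiperiodic sequences. Here $\mathcal D$ multiplies $\xi_m$ by $d_m$, and $\hat U$ multiplies the Fourier component $z$, $z^N=-1$, by $\hat U(z)$. So $\det A=0$ exactly when the linearized equation has a nonzero antiperiodic solution.

By a \emph{cascade} we mean a finite or infinite sequence $1<K_1<K_2<\cdots$ together with continuous curves $x^{(n)}(K)$, $K_n\le K\le K_{n+1}$, of real $2^n$-cycles such that:
\begin{itemize}
\item the fixed point $x^{(0)}(K)=1-1/K$ satisfies $\det A=0$ at $K_1$;
\item $x^{(n)}(K_n)=x^{(n-1)}(K_n)$, and $x^{(n)}(K)$ has least period $2^n$ for $K>K_n$;
\item along $x^{(n)}$, the first zero of $\det A$ (with $N=2^n$) is $K_{n+1}$.
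\end{itemize}
The conjecture of \cite{EHS} is that the doublings continue indefinitely and that
\[
\delta_n:=\frac{K_n-K_{n-1}}{K_{n+1}-K_n}\longrightarrow\delta .
\]

We need three published results on regular maps.

\medskip
\noindent\textbf{(P1)} \cite{Lan,BOT} There is an even function $g$, analytic near $[-1,1]$, with $g(0)=1$ and $g(g(\lambda y))=\lambda g(y)$, where $\lambda=g(1)=-0.399535\ldots$. It satisfies $g'(1)=1/\lambda$, and
\begin{align*}
g(y)={}&1-1.527633y^2+0.104815y^4+0.026706y^6-0.003527y^8\\
&+0.000082y^{10}+0.000025y^{12}-0.000003y^{14}+\cdots .
\end{align*}
The rigorous enclosures of $g$ in these papers are far more accurate than is needed for the following bounds, which can be read off the series:
\begin{equation}
\begin{gathered}
-2.51\le g'<0\ \text{on }(0,1],\quad |g'|\le1.2\ \text{on }[0,0.4],\quad |g'|\ge1.7\ \text{on }[0.6,1],\\
g(0.4)>0.75,\quad g(0.6)>0.4,\quad g(0.75)>\lambda^2,\\
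|g'|\ge2.07\ \text{ and }\ |g''|\le2.14\ \text{ on }[0.75,1],\\
g(y_g)=0\ \text{ for some } y_g\in(0.83,0.835),\quad 2.23\le|g'(y_g)|\le2.26 .
\end{gathered}
\label{num}
\end{equation}

Let $\varphi$ be the inverse of $g$ near $[0.6,1]$, and let $\ell(y)=\varphi(\lambda y)$. By Eq.~\eqref{num}, each of the maps $\lambda y$, $g(\lambda y)$, $\ell(y)$ sends $[-1,1]$ into itself with derivative less than $1/2$ in modulus. Let $D$ and $D'$ be the complex neighborhoods of $[-1,1]$ of radii $d$ and $3d/2$. We fix $d$ so small that the three maps send $D'$ into the neighborhood of radius $3d/4$.

Let $X$ be the space of bounded holomorphic functions on $D$ with $\psi(0)=\psi'(0)=0$. For $f\in g+X$ near $g$, let $Rf\in g+X$ be the map $\lambda^{-1}f(f(\lambda y))$, conjugated by the affine map that moves its critical point to $0$ and its critical value to $1$. The derivative of $R$ at $g$ is
\begin{equation}
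\begin{gathered}
DR\,\psi=\mathsf A_1\psi-(\mathsf A_1\psi)(0)\,(g-yg'),\\
\mathsf A_\tau\psi(y)=\lambda^{-1}\bigl[g'(g(\lambda y))\,\psi(\lambda y)+\tau\,\psi(g(\lambda y))\bigr].
\end{gathered}
\label{DR}
\end{equation}

\noindent\textbf{(P2)} \cite{Lan} On even functions in $X$, the operator $DR$ has the simple eigenvalue $\delta$, and the rest of its spectrum lies inside the unit circle. (The operator is compact, and its eigenvalue equation continues eigenfunctions analytically. Hence the nonzero spectrum on $D$ is the same as on Lanford's domain.)

\medskip
On functions vanishing at $0$ to order $i$, the operator $\mathsf A_0$ has spectral radius $|\lambda^{-1}g'(1)\lambda^i|=|\lambda|^{i-2}$. Modulo even functions, both $DR$ and $\mathsf A_1$ act as $\mathsf A_0$ does. Odd elements of $X$ vanish to third order, so (P2) holds on all of $X$. Further, $\mathsf A_1$ fixes $g-yg'$ and acts as $DR$ on even functions modulo this vector. Therefore, on bounded holomorphic functions on $D$, the spectral radii are
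\begin{equation}
\operatorname{spr}\mathsf A_0=\lambda^{-2}<6.27,\qquad \operatorname{spr}\mathsf A_1=\max(\delta,1,|\lambda|^{-1})=\delta .
\label{sprA}
\end{equation}

\noindent\textbf{(P3)} \cite{Lyu} Let $q_c(y)=1-cy^2$, and let $c_\infty$ be the limit of its period doublings. Then $R^kq_{c_\infty}\to g$ exponentially, and the quadratic family crosses the stable manifold of $g$ transversally. Thus
\[
\delta^{-k}\,\partial_cR^kq_c\big|_{c=c_\infty}\longrightarrow e,
\]
where $e\ne0$ is an eigenvector of $DR$ with the eigenvalue $\delta$. The unstable manifold of $g$ consists of quadratic-like maps and is transversal to the hybrid classes. In particular, near $g$ the straightening map \cite{DH} is a homeomorphism from its connectedness locus onto a neighborhood of the Feigenbaum point in the Mandelbrot set, and it takes real maps to real parameters.

\medskip
We write $\psi=\xi(\psi)e+\psi^s$, with $\psi^s$ in the stable subspace. On $X$ we use an equivalent norm $\max(|\xi(\psi)|,\|\psi^s\|)$ in which $DR$ contracts that subspace.

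\section{A H\'enon-like form of the equations for cycles}
\label{sec:3}

A kernel is \emph{completely monotone} if $U(n)=U(1)\int\tau^{n-1}d\mu(\tau)$ for $n\ge1$, where $U(1)>0$ and $\mu$ is a probability measure on $[0,1]$. Both standard kernels have this property, since
\begin{align*}
\Gamma(1-\alpha)\,n^{\alpha-1}&=\int_0^\infty \exp(-ns)\,s^{-\alpha}\,ds,\\
\Gamma(1-\alpha)\,\frac{\Gamma(n+\alpha-1)}{\Gamma(n)}&=\int_0^1\tau^{n+\alpha-2}(1-\tau)^{-\alpha}\,d\tau .
\end{align*}
Let $U\in\mathcal K$ be completely monotone, and put
\[
p=U(2)/U(1),\qquad \varepsilon=1-p>0,\qquad \beta=\gamma U(1).
\]

We first invert the kernel, by a known argument (see \cite{LL}). The function $\mathcal C(\zeta)=\int(\zeta-\tau)^{-1}d\mu$ has no zeros outside $[0,1]$. Its reciprocal maps the upper half-plane into itself and equals $\zeta-p+O(1/\zeta)$ at infinity. By Nevanlinna's representation,
\[
1/\mathcal C(\zeta)=\zeta-p-\int(\zeta-\tau)^{-1}d\omega(\tau)
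\]
with a nonnegative measure $\omega$ on $[0,1]$. The divergence of $\sum U(n)$ means that $\mathcal C(\zeta)\to\infty$ as $\zeta\downarrow1$. Hence $d\nu=d\omega/(1-\tau)$ is a measure on $[0,1)$ of total mass $\varepsilon$. Since $\hat U(z)=U(1)\,\mathcal C(1/z)$, we obtain
\begin{equation}
\frac{U(1)}{\hat U(z)}=\frac1z-p-\int\frac{(1-\tau)z}{1-\tau z}\,d\nu(\tau).
\label{inv}
\end{equation}
The right-hand side vanishes at $z=1$. Therefore both parts of Eq.~\eqref{four} together are equivalent to
\[
x_{m+1}=p\,x_m-U(1)G^0(x_m)+\int(1-\tau)\sum_{j\ge1}\tau^{j-1}x_{m-j}\,d\nu(\tau).
\]
For $K>1+p/\beta$, put
\begin{equation}
c=\frac{\beta^2(K-1)^2-p^2}{4},\qquad
y_m=\frac1c\Bigl[\beta Kx_m-\frac{p+\beta(K-1)}2\Bigr],
\label{cK}
\end{equation}
and $u_m(\tau)=(1-\tau)\sum_{j\ge1}\tau^{j-1}y_{m-j}$. Completing the square gives
\begin{equation}
y_{m+1}=q_c(y_m)+\int u_m\,d\nu,\qquad u_{m+1}=Tu_m+(1-T)y_m,
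\label{henon}
\end{equation}
where $T$ is multiplication by $\tau$.

For an $l$-periodic sequence $y$, the second equation has exactly one $l$-periodic solution in the space $Z=C[0,1]$, namely
\begin{equation}
u_m=(1+T+\dots+T^{l-1})^{-1}\sum_{j=0}^{l-1}T^j\,y_{m-1-j}.
\label{avg}
\end{equation}
The same transformations apply to the linearized equation. We have shown the following.

\begin{proposition}\label{pr:henon}
For a completely monotone $U\in\mathcal K$ and $K>1+p/\beta$, the cycles of Eq.~\eqref{map} correspond one-to-one to the periodic orbits of the map \eqref{henon} on $\mathbb R\times Z$, with the same least period. An $N$-cycle satisfies $\det A=0$ if and only if $-1$ is an eigenvalue of the derivative of the $N$th iterate at the corresponding point. The measure $\nu$ has mass $\varepsilon=1-U(2)/U(1)$.
\end{proposition}

\section{Renormalization of maps with memory}
\label{sec:4}

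From now on $Z$ is complexified, and $\mathbb B$ is its open unit ball. Consider maps of the form
\begin{equation}
\Phi(y,u)=\bigl(f(y)+E(y,u),\ Tu+(1-T)[\,b(y)+H(y,u)\,]\bigr).
\label{Phi}
\end{equation}
The functions $f,E$ (scalar) and $b,H$ (with values in $Z$) are bounded and holomorphic on $D\times\mathbb B$, and they are normalized by
\[
f\in g+X,\qquad b(0)=0,\qquad E(y,0)=0,\qquad H(y,0)=0 .
\]
We use the supremum norms for $E$ and $b$, and the norm $M=\sup\|\partial_uH\|$ for $H$. Assume that
\[
\eta=\|f-g\|+\|E\|+\|b\|+M
\]
is small.

\paragraph{The doubling transformation}
Fix $\rho=6.3$. Let $\varphi_f$ be the inverse branch of $f$ close to $\varphi$. By the choice of $d$, it is defined, with values in $D$, on neighborhoods of the closures of $\lambda D'$ and $g(g(\lambda D'))$. Introduce new coordinates by
\[
\Theta(y,v)=\bigl(\lambda y,\ v/\rho+(1-T)\,b(\varphi_f(\lambda y))\bigr).
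\]
This map is triangular, so it is biholomorphic onto its image. Its last term removes from $u$ the contribution of the preceding step.

For $(y,v)\in D'\times2\mathbb B$, let $(y_i,u_i)=\Phi^i\Theta(y,v)$. The points $y_0,y_1$ stay a definite distance inside $D$, and $\|u_0\|,\|u_1\|<1/2$. Substitution gives
\[
\Theta^{-1}\Phi^2\Theta(y,v)=\bigl(\check F,\ T^2v+(1-T^2)\check B\bigr),
\]
where $\check F=y_2/\lambda$ and
\begin{multline}
\check B=\rho(1+T)^{-1}\bigl[\,Tb(y_0)+T^2b(\varphi_f(y_0))+b(y_1)-b(\varphi_f(y_2))\\
+TH(y_0,u_0)+H(y_1,u_1)\,\bigr].
\label{Bcheck}
\end{multline}

To restore the normalization, solve the equations
\[
\partial_y\check F(y_*,v_*)=0,\qquad v_*=\check B(y_*,v_*)
\]
near $(0,0)$. The implicit function theorem applies because $g''(0)\ne0$. Put $a=\check F(y_*,v_*)-y_*=1+O(\eta)$, and conjugate by $(y,v)\mapsto(y_*+ay,v_*+v)$. Finally, take $\tau^2$ as the new variable on $[0,1]$. This is an isometry of $Z$ that turns $T^2$ into $T$.

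The result is a normalized map $\tilde\Phi$ of the form \eqref{Phi}, with data $\tilde f,\tilde E,\tilde b,\tilde H$. All the compositions are evaluated a definite distance inside their domains. Hence the new data are bounded holomorphic functions of the old data. Real maps go to real maps.

If $E=0$, then $\tilde E=0$ and $\tilde f=Rf$. If $b=0$, then $\check B(y,0)=0$, so $v_*=0$ and $\tilde b=0$. By holomorphy,
\begin{equation}
\tilde f=Rf+O(\|E\|),\qquad
\tilde E=\mathcal AE+O(\eta\|E\|),\qquad
\tilde b=\mathcal Bb+O(\eta\|b\|),
\label{lin}
\end{equation}
where $\mathcal A$ and $\mathcal B$ are the partial derivatives at $(f,E,b,H)=(g,0,0,0)$. Up to the change of the variable $\tau$, they are
\begin{align*}
\mathcal AE(y,v)&=\lambda^{-1}\bigl[g'(g(\lambda y))\,E(\lambda y,v/\rho)+E(g(\lambda y),Tv/\rho)\bigr],\\
(\mathcal Bb)(\cdot)(\tau)&=\rho\,\mathsf L_\tau\bigl[b(\cdot)(\tau)\bigr].
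\end{align*}
Here $\mathsf L_\tau$ acts on bounded holomorphic functions on $D$ that vanish at $0$, by
\[
\mathsf L_\tau\psi(y)=\frac{\tau}{1+\tau}\bigl[\psi(\lambda y)+\tau\psi(\ell(y))-\tau\psi(\ell(0))\bigr].
\]

The term $H$ is not contracted, but it hardly grows. We have $\rho\,\partial_vu_0=I$ and $\rho\,\partial_vu_1=T+(1-T)\partial_uH$. The second operator has norm at most one, because $\tau+(1-\tau)M\le1$. Also, $\partial_vy_1$ and $\partial_vy_2$ are $O(\|E\|)$. Differentiating Eq.~\eqref{Bcheck} and evaluating at a point $\tau$ gives the bound $(\tau M+M)/(1+\tau)+O(\|E\|)$. The normalization does not rescale $v$, so
\begin{equation}
\tilde M\le M+C\|E\|.
\label{M}
\end{equation}

\paragraph{Contraction by $\mathcal A$ and $\mathcal B$}
We use a simple observation. Let $\mathsf P_\tau$, $0\le\tau\le1$, be a norm-continuous family of operators, and let $\kappa$ exceed the spectral radii of $\mathsf P_0$ and $\mathsf P_1$. Then, uniformly in $\tau$,
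\begin{equation}
\|\mathsf P_{\tau^{2^{k-1}}}\cdots\mathsf P_{\tau^2}\mathsf P_\tau\|\le C\kappa^k .
\label{prod}
\end{equation}
Indeed, there is an equivalent norm in which $\|\mathsf P_\tau\|\le\kappa$ for $\tau$ near $1$, and another in which this holds for $\tau$ near $0$. The sequence $\tau^{2^j}$ is monotone, and it spends a bounded number of steps outside these two neighborhoods.

Write $E=E_1+E_2$, where $E_1(y,v)=E_1(y)[v]$ is linear in $v$ and $E_2=O(\|v\|^2)$. The operator $\mathcal A$ preserves this splitting. For small $d$, the Schwarz lemma gives
\[
\|\mathcal AE_2\|\le2.51\,(2.6+1)\,\rho^{-2}\|E_2\|<\tfrac14\|E_2\|.
\]
For $E_1$ we apply Cauchy's formula on the contour at distance $0.9d$ from $[-1,1]$. In the original variable $\tau$,
\[
\mathcal A^kE_1(y)[v]=\frac{\rho^{-k}}{2\pi i}\oint E_1(\zeta)\bigl[w_k(y,\zeta)\,v\bigr]\,d\zeta ,
\]
where $w_k(y,\zeta)\in Z$ is the function
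\[
\tau\mapsto\bigl(\mathsf A_{\tau^{2^{k-1}}}\cdots\mathsf A_{\tau^2}\mathsf A_\tau(\zeta-\cdot)^{-1}\bigr)(y).
\]
The function $\mathsf A_\tau(\zeta-\cdot)^{-1}$ is bounded on $D$, uniformly in $\zeta$ and $\tau$. So Eqs.~\eqref{sprA} and \eqref{prod} give $\|w_k\|\le C\,6.27^k$. Since $6.27<\rho$, we conclude that $\operatorname{spr}\mathcal A<1$.

For $\mathcal B$, note that $\mathsf L_0=0$. The operator $\mathsf L_1$ is an average over the two branches $\lambda y$ and $\ell(y)$ that generate the Feigenbaum attractor (see, e.g., \cite{Pol}). We need the cancellation that comes from their opposite orientations. Both branches map $J=[\lambda,1]$ into itself, and $\ell(J)\subset[0.75,1]$. Since $\ell'=\lambda/g'(\ell)$, $\ell''=-\lambda^2g''(\ell)/g'(\ell)^3$, and $\ell(0)=y_g$, Eq.~\eqref{num} gives
\begin{gather*}
\max_J\ell'^2\le0.038,\qquad \max_J|\ell''|\le0.039,\\
|\lambda+\ell'(0)|\le0.223,\qquad 0<\ell(0)\ell'(0)\le0.15 .
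\end{gather*}
Let $a_1=|\psi'(0)|$ and $a_2=\max_J|\psi''|$, so that $|\psi'|\le a_1+a_2$ on $J$. We have
\begin{align*}
(2\mathsf L_1\psi)'(0)&=(\lambda+\ell'(0))\,\psi'(0)+\ell'(0)\,[\psi'(\ell(0))-\psi'(0)],\\
(2\mathsf L_1\psi)''&=\lambda^2\psi''(\lambda y)+\ell'^2\psi''(\ell)+\ell''\psi'(\ell).
\end{align*}
Hence the corresponding numbers for $2\mathsf L_1\psi$ satisfy
\[
\tilde a_1\le0.223a_1+0.15a_2,\qquad \tilde a_2\le0.039a_1+0.237a_2 ,
\]
and therefore
\[
\tilde a_1+2\tilde a_2\le0.312\,(a_1+2a_2).
\]
The operator $\mathsf L_1$ is compact, and $a_1+2a_2>0$ for each of its eigenfunctions. So $\operatorname{spr}\mathsf L_1\le0.156$, and Eq.~\eqref{prod} gives $\operatorname{spr}\mathcal B\le6.3\cdot0.156<1$.

We pass to equivalent norms in which $\mathcal A$ and $\mathcal B$ are contractions. By Eq.~\eqref{lin}, there are $\eta_0>0$ and $\theta<1$ such that
\begin{equation}
\|\tilde E\|\le\theta\|E\|,\qquad \|\tilde b\|\le\theta\|b\|\qquad\text{whenever }\eta\le\eta_0 .
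\label{decay}
\end{equation}
Below, $\theta<1$ may be increased a finite number of times.

\paragraph{Families}
Let $\Phi_t$ depend holomorphically on $t$ for $|t|<r$, and be real for real $t$. Norms now include the supremum over $t$. We call the family \emph{admissible} if
\[
f_t=g+te+\psi(t),\qquad \|\psi\|\le r/4,\qquad \xi(\psi(t))=O(t^2).
\]
By Eq.~\eqref{lin},
\[
\tilde f_t-g=\delta te+DR\,\psi(t)+\chi(t),\qquad \|\chi\|\le C(r^2+\|E\|).
\]
Let $t_0$ be the zero of $\xi(\tilde f_t-g)$ near $0$, and let $1/s$ be the derivative of this function at $t_0$. The \emph{renormalized family} is $\tilde\Phi_{t_0+st}$. Denote its function $\psi$ by $\tilde\psi$.

Measure $t$, $\psi$, and $\chi$ in units of $r$. Then the map $(\psi,\chi)\mapsto(t_0,s,\tilde\psi)$ does not depend on $r$. It is bounded and holomorphic for $\|\psi\|<1/2$ and small $\|\chi\|$. For $\chi=0$ it is
\[
t_0=0,\qquad s=1/\delta,\qquad \tilde\psi(t)=DR\,\psi(t/\delta).
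\]
This is a linear contraction in $\psi$. The stable component is contracted by $DR$. The component along $e$ is multiplied in norm by at most $\delta\cdot\delta^{-2}$, by the Schwarz lemma.

In these units, the part of $\chi$ due to the nonlinearity of $R$ has size $O(r)$ and Lipschitz constant $O(r)$ in $\psi$. By Cauchy's estimates, for small $r$ and $E=0$ the map $\psi\mapsto\tilde\psi$ is a contraction of the set of admissible $\psi$. A nonzero $E$ changes $t_0$, $s$, and $\tilde\psi$ by $O(\|E\|/r)$.

Let $g_t$ be the fixed family of this contraction, so that $Rg_{t_0+st}=g_t$. If $t_*=t_0+st_*$, then $g_{t_*}$ is a fixed point of $R$ close to $g$, and so it equals $g$. But $|\xi(g_t-g)-t|\le|t|^2/(4r)$, which forces $t_*=0$ and $t_0=0$. Differentiation at $t=0$ gives $s=1/\delta$. Thus
\begin{equation}
Rg_{t/\delta}=g_t,
\label{gt}
\end{equation}
and $g_t$ parametrizes the local unstable manifold of $g$.

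We can now iterate. By Eq.~\eqref{decay}, $\|E\|$ and $\|b\|$ decrease geometrically. By Eq.~\eqref{M}, the total increase of $M$ is bounded by a constant times the initial $\|E\|$. So, if $r$ and the initial memory terms are small, the condition $\eta\le\eta_0$ and admissibility hold at every step. The results of this section are collected in the next statement.

\begin{proposition}\label{pr:RG}
For every sufficiently small $r$ there are $\varepsilon_1>0$, $\theta<1$, and $C$ with the following property. Let $\Phi_t$ be an admissible family with $m:=\|E\|+\|b\|+M\le\varepsilon_1$. Then it can be renormalized infinitely many times. Its $k$th renormalization satisfies $M^{(k)}\le Cm$ and
\begin{multline*}
\|f^{(k)}_t-g_t\|+\|E^{(k)}\|+\|b^{(k)}\|+|t_0^{(k)}|+|s^{(k)}-\delta^{-1}|\\
\le C\theta^k\bigl(\|f_t-g_t\|+m\bigr).
\end{multline*}
\end{proposition}

\section{The Feigenbaum constant of the fractional and fractional difference logistic maps}
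\label{sec:5}

\paragraph{Reaching an admissible family}
Let $\epsilon_k=\|R^kq_c-R^kq_{c_\infty}\|$. By (P2) and (P3), for large $k$ and small $\epsilon_k$,
\[
\epsilon_{k+1}\le(\delta+C\theta^k+C\epsilon_k)\,\epsilon_k .
\]
Induction gives $\epsilon_k\le C\delta^k|c-c_\infty|$ whenever $\delta^k|c-c_\infty|\le r_1$, with $C$ and $r_1>0$ independent of $k$. Cauchy's estimates and (P3) then yield
\[
R^kq_{c_\infty+t\delta^{-k}}=g+te+O(t^2)+o(1)\qquad(k\to\infty),
\]
uniformly for $|t|\le r_1/2$. Fix a small $r$. For large $k$, an affine change of $t$ close to the identity makes this family admissible. By Proposition~\ref{pr:RG} with $m=0$, its renormalizations converge to $g_t$. So, after an increasing affine change of the parameter, $R^{k_0}q_c$ is as close to $g_t$ as we wish once $k_0$ is large.

Now fix $k_0$, put $N_0=2^{k_0}$, and substitute $u=v/\sqrt\varepsilon$ in Eq.~\eqref{henon}. The $N_0$th iterate is a polynomial map. On bounded sets, its first component is $q_c^{N_0}(y)+O(\sqrt\varepsilon)$. Its second component is $T^{N_0}v+(1-T^{N_0})B$, where
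\[
B=\sqrt\varepsilon\,(1+T+\dots+T^{N_0-1})^{-1}\sum_{j=0}^{N_0-1}T^jy_{N_0-1-j}=O(\sqrt\varepsilon).
\]
Rescale $y$ as in the definition of $R^{k_0}q_c$, take $\tau^{N_0}$ as the new variable, and normalize the map and the parameter as in Section~\ref{sec:4}. For small $\varepsilon$ we obtain an admissible family with $m=O(\sqrt\varepsilon)$, whose $f_t$ is within $O(\sqrt\varepsilon)$ of the memoryless one. These bounds depend on $\nu$ only through its mass.

\paragraph{Regular steps}
For a real family of one-dimensional maps, we call $[t_-,t_+]$ a \emph{regular step of period $N$} if the following conditions hold.
\begin{itemize}
\item At $t_-$ an $N/2$-cycle has multiplier $-1$. The derivative of the multiplier in $t$ and the cubic coefficient of the normal form are nonzero.
\item The $N$-cycle born at $t_-$ continues up to $t_+$, and its multiplier lies in $(-1,1)$ for $t_-<t<t_+$.
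\item At $t_+$ this multiplier equals $-1$ and has a nonzero derivative.
\end{itemize}
All steps of the quadratic cascade are regular (see \cite{Mil}).

Let $t_j$ be the parameter at which $g_t$ straightens to the $j$th doubling point of the quadratic family. By (P3) it is defined for large $j$, and $t_{j+1}=t_j/\delta$ by Eq.~\eqref{gt}. The $t_j$ are negative. Indeed, on the side of $0$ opposite to the $t_j$, some $g_t$ have attracting cycles whose periods are not powers of two. This is impossible for $t<0$, where $g_t$ is a limit of renormalizations of maps $q_c$ with $c<c_\infty$.

The step $[t_j,t_{j+1}]$ of $g_t$, of period $2^j$, is regular. Straightening preserves the multipliers of attracting and parabolic cycles, so only the nondegeneracy at the ends needs proof. The cubic coefficient is nonzero, since a quadratic-like map has one critical point and hence only one cycle of attracting petals. Suppose that the multiplier had zero derivative at an end. Then it would take some value slightly greater than $-1$ at two nearby complex parameters. Near the corresponding doubling point, only one quadratic polynomial has an attracting cycle with this period and multiplier. The two parameters would have the same straightening, contrary to (P3). We fix one such $j\ge2$.

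\paragraph{Persistence of a regular step}
Consider $l$-periodic orbits of a map \eqref{Phi}, with $l=N$ or $2N$. As in Eq.~\eqref{avg}, the equations for $u$ are equivalent to
\[
u_i=(1+T+\dots+T^{l-1})^{-1}\sum_{k=0}^{l-1}T^k(b+H)(y_{i-1-k},u_{i-1-k}).
\]
The right-hand side is a contraction in $u$ with constant $M$. It determines $u_i=u_i(y,t)$ holomorphically, and we are left with the $l$ scalar equations
\begin{equation}
y_{i+1}=f_t(y_i)+E_t(y_i,u_i(y,t)).
\label{fin}
\end{equation}
They commute with shifts of $i$. They differ from the equations for the cycles of $g_t$ by a holomorphic term of size $O(\kappa)$, where $\kappa=\|f_t-g_t\|+\|E\|$.

A regular step survives such a perturbation, as we now check. For the unperturbed equations, the determinants of the linearization on $N$-periodic and on antiperiodic sequences are, up to sign, $1-\Lambda$ and $1+\Lambda$, where $\Lambda$ is the multiplier. Away from $t_-$, the implicit function theorem therefore continues the cycle uniquely. The antiperiodic determinant has exactly one zero on the step, and it is simple and lies at $t_++O(\kappa)$.

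At $t_-$ the periodic linearization has a one-dimensional kernel, on which the shift by $N/2$ acts as $-1$. Lyapunov--Schmidt reduction thus gives an equation $wQ(w^2,t)=0$ for a scalar amplitude $w$. By regularity both partial derivatives of $Q$ are nonzero, and the perturbation does not change their signs. So the doubled cycle is born at the locally unique doubling point $t_-+O(\kappa)$ of the $N/2$-cycle. It is unique up to the shift, it exists to the right of that point, and it joins the branch found above.

The same argument applies to any fixed number of steps of the quadratic family perturbed as in Eq.~\eqref{henon}, because by Eq.~\eqref{avg} this perturbation is $O(\varepsilon)$.

\paragraph{Joining the steps}
Choose first $k_0$ large and then $\varepsilon$ small. By Proposition~\ref{pr:RG}, every renormalization of the family constructed above is then close enough to $g_t$ for the persistence argument to apply. The $k$th one has a step of period $2^j$ with ends $t_j+O(\theta^k)$ and $t_{j+1}+O(\theta^k)$.

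Each renormalization is a local biholomorphic conjugacy of an iterate. It preserves the eigenvalues of the return map, as well as local uniqueness of cycles. Hence this step lifts to a step of Eq.~\eqref{henon} of period $2^{k_0+k+j}$. The lifted period is the least one. Otherwise half of it would be a period, and $2^{j-1}$ would be a period at level $k$.

The initial point of the step at level $k+1$ is the doubling of a $2^{j-1}$-cycle near $t_j$. At level $k$ it becomes the doubling of a $2^j$-cycle near $t_j/\delta=t_{j+1}$, close to the corresponding cycle of $g_t$. By local uniqueness, it is the final point of the step at level $k$. So consecutive steps join.

For $\varepsilon=0$ these steps belong to the quadratic cascade, since they lie just to the left of $c_\infty$ and $q_c$ has at most one nonrepelling cycle. For small $\varepsilon$, the finitely many steps of lower period persist, and local uniqueness joins them to the step at level $0$. The first of them starts at the doubling of the fixed point $x=1-1/K$. That point is unique, because $\det A=1+\gamma\hat U(-1)(K-1)$ along this fixed point. Together with Proposition~\ref{pr:henon}, this gives an infinite cascade. It is unique up to shifts of time, because each of its branches is locally unique.

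\paragraph{Scaling}
At level $k$ the parameter is $c=c^{(k)}+\sigma_kt$, where
\[
\sigma_{k+1}=\sigma_ks^{(k)},\qquad c^{(k+1)}=c^{(k)}+\sigma_kt_0^{(k)} .
\]
By Proposition~\ref{pr:RG}, $\sigma_k=\sigma\delta^{-k}(1+O(\theta^k))$ with $\sigma>0$, and $c^{(k)}=c_*+O(\theta^k\delta^{-k})$ for some $c_*$. The $n$th doubling, where $n=k_0+k+j$, therefore occurs at
\[
c_n=c_*+\sigma t_j\,\delta^{-k}\bigl(1+O(\theta^k)\bigr),\qquad \sigma t_j<0 .
\]
By Eq.~\eqref{cK}, $K=1+\beta^{-1}\sqrt{p^2+4c}$ is an analytic function of $c$ with a positive derivative. We have proved our main result.

\begin{theorem}\label{th:main}
There are absolute constants $\varepsilon_0>0$ and $\theta<1$ with the following property. Let $U\in\mathcal K$ be completely monotone, with
\[
U(2)\ge(1-\varepsilon_0)\,U(1),
\]
and let $h>0$. Then the generalized fractional logistic map \eqref{map} has an infinite cascade, which is unique up to shifts of time. There are numbers $K_\infty$ and $C>0$ such that
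\[
K_\infty-K_n=C\delta^{-n}\bigl(1+O(\theta^n)\bigr),\qquad \delta_n=\delta+O(\theta^n),
\]
where $\delta=4.6692016\ldots$ is the Feigenbaum constant of regular maps.
\end{theorem}

The quantity $1-U(2)/U(1)$ equals $1-\alpha$ for the falling factorial kernel. It equals $1-2^{\alpha-1}<1-\alpha$ for the power-law kernel. For the completely monotone kernel $(n+L)^{\alpha-1}$ it is at most $1/(L+2)$.

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{th:main} hold, for every time step $h>0$,
\begin{enumerate}
\item for the fractional and the fractional difference logistic maps of every order $1-\varepsilon_0\le\alpha<1$;
\item for the kernels $U(n)=(n+L)^{\alpha-1}$ with $L\ge1/\varepsilon_0$, of every order $0<\alpha<1$.
\end{enumerate}
\end{corollary}

\section{Generalized fractional maps without Feigenbaum scaling}
\label{sec:6}

We now show that a very small change of the kernel can move one bifurcation point almost onto the preceding one. As in delayed feedback control \cite{Pyr}, the perturbation will vanish on the cycle whose bifurcation it shifts.

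Let $U\in\mathcal K$ be positive, with $kU(k)\to\infty$, and suppose that it has an infinite cascade. Take a large $n$ and put $N=2^n$. By Eqs.~\eqref{four} and \eqref{Aop}, the points $K_1,\dots,K_n$ and the equations for the curves $x^{(1)},\dots,x^{(n)}$ involve $\hat U(z)$ only at the roots of $z^N=1$. The point $K_{n+1}$ involves in addition its values at the roots of $z^N=-1$.

We regard the latter values as free variables $Y(z)$, with $Y(\bar z)=\overline{Y(z)}$. Along $x^{(n)}(K)$ we write $A(K,Y)=I+Y\mathcal D$. In the Fourier basis, $\mathcal D_{z,z'}=\hat d(z/z')$.

\paragraph{A zero of the determinant at $K_n$}
The roots of $z^N=-1$ split into two conjugate sets $\Sigma_\pm=\{z^{N/2}=\pm i\}$. At $K=K_n$ the sequence $d_m$ has period $N/2$, so $\mathcal D$ does not couple these sets. Hence
\[
\det A(K_n,Y)=|P_+(Y)|^2,
\]
where $P_+$ is the determinant of the block $\Sigma_+$. It is affine in each variable $Y(z)$, $z\in\Sigma_+$, and $P_+(0)=1$.

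Let $\omega=\exp(i\pi/N)$. Multiplication by $\omega$ maps $\Sigma_+$ onto the roots of $z^{N/2}=-1$ and preserves the entries of $\mathcal D$. Put
\[
Y^0(z)=\hat U(\omega z)\qquad(z\in\Sigma_+).
\]
For this choice, the block $\Sigma_+$ is the matrix \eqref{Aop} of the $N/2$-cycle at its own doubling point. So $P_+(Y^0)=0$.

\paragraph{A change of sign just after $K_n$}
Arbitrarily close to $Y^0$ there is a $Y^1$ with $P_+(Y^1)=0$ and $\partial P_+/\partial Y(z_0)\ne0$ for some $z_0\in\Sigma_+$. To find it, take a monomial of least degree in the expansion of $P_+$ at $Y^0$. Give small nonzero increments to all of its variables except one, $Y(z_0)$, and leave the other variables unchanged.

Let $Y^2$ be obtained from $Y^1$ by adding $1$ at $z_0$ and at $\bar z_0$. Then $\det A>0$ near $(K_n,Y^2)$. There, the submatrix of $\mathcal DA^{-1}$ with the indices $z_0,\bar z_0$ has the form
\[
\begin{pmatrix}\mathsf p&\mathsf q\\ \bar{\mathsf q}&\bar{\mathsf p}\end{pmatrix}.
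\]
Adding $s$ to $Y(z_0)$ and $\bar s$ to $Y(\bar z_0)$ multiplies $\det A$ by
\begin{equation}
|1+s\mathsf p|^2-|s\mathsf q|^2 .
\label{rank2}
\end{equation}
At $(K_n,Y^2)$ we have $\mathsf q=0$. We also have $\mathsf p=1$ there, since $s=-1$ leads back to $Y^1$.

Fix $K'>K_n$ close to $K_n$. We claim that $\mathsf q(K',Y)\ne0$ for a dense set of $Y$. The sequence $d_m$ now has least period $N$, so the support of $\hat d$ generates the group of $N$th roots of unity. Thus the graph of the nonzero off-diagonal entries of $\mathcal D$ is connected. Take a shortest path in it from $z_0$ to $\bar z_0$, and expand
\[
\mathcal DA^{-1}=\mathcal D-\mathcal DY\mathcal D+\cdots
\]
in independent complex variables $Y(z)$. Consider the monomial formed by the interior vertices of the path. A shortest path is determined by its set of vertices. So the coefficient of this monomial in $\mathsf q$ is, up to sign, the product of the entries along the path, which is nonzero. Hence $\mathsf q$ is a nonzero rational function of $Y$. It cannot vanish on an open part of the real form $Y(\bar z)=\overline{Y(z)}$, and the claim follows.

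Choose $Y$ near $Y^2$ with $\mathsf q\ne0$, and take $s=-1/\mathsf p$. Then the factor \eqref{rank2} is negative. After one more small change, which makes $P_+$ nonzero, we obtain $Y^3$ with
\begin{equation}
\det A(K_n,Y^3)>0>\det A(K',Y^3).
\label{sign}
\end{equation}
In this construction $K'$ can be taken as close to $K_n$, and $Y^3$ as close to $Y^0$, as we wish.

\paragraph{The size of the perturbation}
Define a function $F$ on the roots of $z^{2N}=1$ by $F=0$ where $z^N=1$, and $F=Y^3-\hat U$ where $z^N=-1$. The sequence $\Pi_k=(2N)^{-1}\sum_zF(z)z^{-k}$ is real and $2N$-periodic. For a large integer $L$, put
\[
V(k)=\Pi_k/L\quad(1\le k\le2NL),\qquad V(k)=0\quad\text{otherwise}.
\]
Then $\hat V=F$ at these roots, and
\[
\|V\|\le|(1-z)F|_N+2L^{-1}\max_k|\Pi_k| .
\]
Here $|\cdot|_N$ is the sum of the moduli of the $2N$ discrete Fourier coefficients. This norm is submultiplicative. It does not exceed the sum of the moduli of the coefficients of any power series that represents the function.

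It suffices to estimate $|(1-z)F|_N$ with $Y^0$ in place of $Y^3$. The indicator function of $\Sigma_+$ is $\frac14\sum_{m=0}^3(z^{N/2}/i)^m$, and its norm is one. On $\Sigma_+$ we have $(1-\omega z)^{-1}=\frac12\sum_{j<N/2}(\omega z)^j$, and so
\[
(1-z)[\hat U(\omega z)-\hat U(z)]=W(\omega z)-W(z)+\frac{(\omega-1)z}{2}\,W(\omega z)\sum_{j=0}^{N/2-1}(\omega z)^j .
\]
The set $\Sigma_-$ contributes the same amount. With $U(k)=0$ for $k\le0$, the norm is therefore at most
\[
2\sum_{k\ge1}|U(k)-U(k-1)|\,|\omega^k-1|+\frac{\pi}{N}\sum_{k\ge1}|U(k)-U(k-N/2)| .
\]
Both terms tend to zero as $n\to\infty$. This is clear for a finitely supported $U$. In general, both terms are bounded by a constant times $\|U\|$, and the truncations of $U$ converge to $U$ in this norm because $U(k)\to0$.

Finally, $L\min_{1\le k\le2NL}U(k)\to\infty$ as $L\to\infty$. So, given $\eta>0$, we can choose first $n$ and then $L$ so that
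\[
\|V\|<\eta,\qquad |V(k)|\le\eta\,U(k)\quad\text{for all }k .
\]
The kernel $U+V$ has the same points $K_1,\dots,K_n$ and the same curves as $U$. By Eq.~\eqref{sign}, its next bifurcation point lies in $(K_n,K')$. Its ratio $\delta_n$ is thus as large as we please.

\paragraph{Iteration}
Let $0<\eta<1$ and $U_0=U$. Suppose that $U_i$ has been constructed together with a finite cascade, which is empty for $i=0$. If this finite cascade is not the beginning of an infinite one, we stop and put $\tilde U=U_i$.

Otherwise we apply the construction above to such an infinite cascade. We use $2^{-i-2}\eta$ in place of $\eta$, and an index $n_i$ beyond the given finite cascade. This produces $U_{i+1}$ and a longer finite cascade with $\delta_{n_i}>i$.

If the process never stops, the kernels $U_i$ converge to some $\tilde U$. Every later perturbation vanishes at the roots of unity that determine the earlier finite cascades. So these cascades combine into an infinite cascade of $\tilde U$. Each perturbation has finite support and is bounded by $2^{-i-1}\eta U$, which gives $\tilde U(k)/U(k)\to1$. We arrive at the following theorem.

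\begin{theorem}\label{th:neg}
Let $U\in\mathcal K$ be positive with $kU(k)\to\infty$, for example the power-law or the falling factorial kernel of any order $0<\alpha<1$. For every $0<\eta<1$ there is a kernel $\tilde U\in\mathcal K$ with
\[
\|\tilde U-U\|<\eta,\qquad |\tilde U-U|\le\eta U,\qquad \tilde U(k)/U(k)\to1,
\]
for which the logistic map \eqref{map} has either a finite (possibly empty) cascade that is not the beginning of an infinite one, or an infinite cascade with $\limsup_{n\to\infty}\delta_n=\infty$.
\end{theorem}

\section{Conclusion}
\label{sec:7}

The bifurcation points defined by the equations of \cite{EHS} obey the Feigenbaum law, with the regular constant $\delta$, whenever the kernel is completely monotone and $U(2)/U(1)$ is close enough to one. This proves the conjecture of \cite{EH2,EHS} for the fractional and fractional difference logistic maps on an interval of orders adjacent to one. No rate of decay of the kernel is assumed, so a slow power-law tail does not by itself change $\delta$. On the other hand, by Theorem~\ref{th:neg}, neither the asymptotic form of a kernel nor its closeness to a universal one in total variation guarantees universality.

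Several questions remain open. We have not estimated $\varepsilon_0$, and the two standard maps with $\alpha<1-\varepsilon_0$ are not covered. Our theorems concern the asymptotic cycles, as the conjecture does, and do not say which trajectories of Eq.~\eqref{map} converge to them. We also do not know which of the two alternatives in Theorem~\ref{th:neg} occurs, or whether universality can fail for a monotone kernel.

\begin{thebibliography}{99}

\bibitem{TZ} V.~E. Tarasov, G.~M. Zaslavsky, Fractional equations of kicked systems and discrete maps, J. Phys. A 41 (2008) 435101.

\bibitem{E13} M. Edelman, Universal fractional map and cascade of bifurcations type attractors, Chaos 23 (2013) 033127.

\bibitem{E14} M. Edelman, Caputo standard $\alpha$-family of maps: fractional difference vs. fractional, Chaos 24 (2014) 023137.

\bibitem{E21} M. Edelman, Cycles in asymptotically stable and chaotic fractional maps, arXiv:2010.12924.

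\bibitem{EH1} M. Edelman, A.~B. Helman, Asymptotic cycles in fractional maps of arbitrary positive orders, arXiv:2111.12777.

\bibitem{EH2} M. Edelman, A. Helman, Asymptotically periodic points, bifurcations, and transition to chaos in fractional difference maps, arXiv:2209.15462.

\bibitem{EHS} M. Edelman, A.~B. Helman, R. Smidtaite, Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$, arXiv:2303.02501.

\bibitem{E25a} M. Edelman, Asymptotically periodic and bifurcation points in fractional difference maps, arXiv:2412.20877.

\bibitem{E25b} M. Edelman, On fractional generalizations of the logistic map and their applications, arXiv:2503.13256.

\bibitem{Fei} M.~J. Feigenbaum, Quantitative universality for a class of nonlinear transformations, J. Stat. Phys. 19 (1978) 25--52.

\bibitem{Lan} O.~E. Lanford III, A computer-assisted proof of the Feigenbaum conjectures, Bull. Amer. Math. Soc. 6 (1982) 427--434.

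\bibitem{EW} J.-P. Eckmann, P. Wittwer, A complete proof of the Feigenbaum conjectures, J. Stat. Phys. 46 (1987) 455--475.

\bibitem{Lyu} M. Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, Ann. of Math. 149 (1999) 319--420.

\bibitem{CEK} P. Collet, J.-P. Eckmann, H. Koch, Period doubling bifurcations for families of maps on $\mathbb R^n$, J. Stat. Phys. 25 (1981) 1--14.

\bibitem{CLM} A. de Carvalho, M. Lyubich, M. Martens, Renormalization in the H\'enon family, I: universality but non-rigidity, J. Stat. Phys. 121 (2005) 611--669.

\bibitem{Nam} Y.~W. Nam, Renormalization of H\'enon map in arbitrary dimension I: universality and reduction of ambient space, arXiv:1506.02223.

\bibitem{BOT} A. Burbanks, A. Osbaldestin, J. Thurlby, Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants, arXiv:2103.05991.

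\bibitem{DH} A. Douady, J.~H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. \'Ecole Norm. Sup. 18 (1985) 287--343.

\bibitem{LL} L. Li, J.-G. Liu, A note on deconvolution with completely monotone sequences and discrete fractional calculus, Quart. Appl. Math. 76 (2018) 189--198.

\bibitem{Pol} M. Pollicott, Dimension of the Feigenbaum attractor, arXiv:2606.12052.

\bibitem{Mil} J. Milnor, Periodic orbits, external rays and the Mandelbrot set: an expository account, Ast\'erisque 261 (2000) 277--333.

\bibitem{Pyr} K. Pyragas, Continuous control of chaos by self-controlling feedback, Phys. Lett. A 170 (1992) 421--428.

\end{thebibliography}

\end{document}
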